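\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\renewcommand{\Re}{\operatorname{Re}}

\title{Positive harmonic functions in the three-quarter plane:\\ non-symmetric walks, drift and long jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Trotignon computed the positive harmonic function of a random walk avoiding a quadrant when the steps are small, diagonally symmetric, centered and never anti-diagonal. We compute all the positive harmonic functions with no symmetry, with anti-diagonal steps and with any drift. We also allow jumps of any finite length, provided that their coordinates are all at most $1$ or all at least $-1$. The formulas involve a single conformal map. For small steps this map is a Chebyshev function when the drift is zero, and is given by a Weierstrass function otherwise.
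\end{abstract}

\section{Introduction}

Consider the tandem walk, which jumps by $(1,0)$, $(-1,1)$ or $(0,-1)$ with equal probabilities. In the quarter plane, its positive harmonic function is the polynomial $ij(i+j)$. Now kill the walk only when it enters the negative quadrant. We shall see that its positive harmonic function $f$ is then given on the axes by
\begin{equation}\label{eq:tandem}
\begin{aligned}
\sum_{i\ge1}f(i,0)x^i&=x\frac{d}{dx}\cos\Big(\frac35\arccos\frac{1+2x}{2-2x}\Big),\\
\sum_{j\ge1}f(0,j)y^j&=y\frac{d}{dy}\cos\Big(\frac35\arccos\frac{2+y}{2-2y}\Big).
\end{aligned}
\end{equation}
This walk is not symmetric in the diagonal and has an anti-diagonal step. Either feature puts it out of reach of the method of \cite{Tr}. The aim of this article is to lift these two restrictions, as well as the restriction on the drift, and to allow long jumps.

\paragraph{Context.}
Write $\cN=\{(i,j)\in\Z^2: i\le0,\ j\le0\}$ and $\cC=\Z^2\setminus\cN$. Trotignon \cite[Sec.~3.3]{Tr} found the generating function of the positive harmonic function in $\cC$ for small-step walks with zero drift, $p_{k,l}=p_{l,k}$ and $p_{1,-1}=p_{-1,1}=0$. Her proof folds $\cC$ along the diagonal, as in \cite{RaTr}, and the non-symmetric case is left open in \cite[App.~A]{Tr}. Bousquet-M\'elou \cite{BM} obtained harmonic functions of some symmetric models from their counting series. Elvey Price \cite{EP} solved the counting problem in $\cC$ for all non-singular weighted small-step models, by means of elliptic functions.

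More is known in the quarter plane. Small steps are treated by Raschel \cite{Ra} and Lecouvey and Raschel \cite{LeRa}. Centered walks with long negative jumps are treated by Hoang, Raschel and Tarrago \cite{HRT} in the symmetric case, and by Hoang \cite{Ho} under geometric assumptions on the kernel. Both papers build on Cohen and Boxma \cite{CoBo}. In more general domains there are probabilistic constructions of harmonic functions \cite{DeWa,Du,Ig2} and uniqueness theorems \cite{MuSi}, but these do not compute the functions.

We consider a random walk $S$ on $\Z^2$ with jump probabilities $p_s=p_{k,l}$ such that:
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} there are finitely many jumps, and they generate $\Z^2$ as a semigroup;
\item\label{H2} $p_{k,l}=0$ if $k\ge2$ or $l\ge2$.
\end{enumerate}
We study both $S$, which may have long negative jumps, and the reversed walk $S^*$, which jumps by $-s$ with probability $p_s$ and may have long positive jumps. Among small-step walks, \ref{H1} excludes only those whose jumps lie in a half-plane and those which move only diagonally. It holds for all the walks of \cite{Tr}.

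By a \emph{harmonic function} of $S$ we mean, unless another domain is specified, a function $f$ on $\Z^2$ such that:
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} $f(z)=\sum_sp_sf(z+s)$ for $z\in\cC$;
\item\label{P2} $f=0$ on $\cN$;
\item $f\ge0$.
\end{enumerate}
The definition for $S^*$ is the same. As in \cite{Tr}, the formal generating function and the kernel are
\[
H(x,y)=\sum_{(i,j)\in\cC}f(i,j)x^{i-1}y^{j-1},\qquad K(x,y)=xy\Big(\sum_{k,l} p_{k,l}x^{-k}y^{-l}-1\Big).
\]

\paragraph{Method.}
We do not cut the cone. We take the part of the curve $K=0$ which lies in the unit bidisc, and we attach to it the two discs $\{|x|\ge1\}$ and $\{|y|\ge1\}$. The result is always a sphere, punctured when the drift is zero. Its uniformizing map $w$ restricts to functions $w_1(x)$ and $w_2(y)$ on the two discs. It plays the role of the gluing and welding maps of \cite{Ra,Ho}. A contour integral against $w$ gives the law of the point where $S^*$ enters $\cN$. We then deduce the minimal harmonic functions of both walks from this law, with the help of a translation argument due to Ignatiouk-Robert \cite{Ig1}.

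\paragraph{Main results.}
When the drift is zero, each of the two walks has a unique non-zero harmonic function up to a factor (Theorems~\ref{thm:zero} and~\ref{thm:zerorev}). For $S$ and $S^*$ respectively, it is given by
\begin{equation}\label{eq:intro}
K(x,y)H(x,y)=w_1(x)-w_2(y)\qquad\text{and}\qquad V(i,j)=\frac1{2\pi\ii}\int(1-x^iy^j)\,dw .
\end{equation}
When the drift is non-zero, and after the rescaling of Section~\ref{sub:kernel}, the harmonic functions of $S$ are in bijection with the finite positive measures $\nu$ on a segment $I$, through
\begin{equation}\label{eq:drift}
K(x,y)H(x,y)=\int_I\Big(\frac1{w_1(x)-\lambda}-\frac1{w_2(y)-\lambda}\Big)\nu(d\lambda).
\end{equation}
This is Theorem~\ref{thm:drift}; Theorem~\ref{thm:driftrev} deals with $S^*$.

For small steps, Theorem~\ref{thm:small} gives $w$ in closed form. In particular, for every centered small-step walk satisfying \ref{H1} we have, up to a factor,
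\begin{equation}\label{eq:cheb}
K(x,y)H(x,y)=T_\alpha(M(x))+T_\alpha(\widetilde M(y)),\qquad T_\alpha=\cos(\alpha\arccos),\qquad\alpha=\frac{\pi}{2\pi-\theta}.
\end{equation}
Here $M$ and $\widetilde M$ are explicit M\"obius maps, and $-\cos\theta$ is the correlation coefficient of a jump.

Hypothesis \ref{H2} is necessary for $KH$ to split into a function of $x$ plus a function of $y$ (Remark~\ref{rem:sharp}). We give no formula when neither the walk nor its reverse satisfies it.

\paragraph{Structure of the paper.}
Section~\ref{sec:2} describes the kernel curve and derives the functional equations. Section~\ref{sec:3} constructs $w$, solves the Dirichlet problem and proves the main theorems. It ends with small steps and two examples.

\section{Kernel and functional equations}\label{sec:2}

We write $z=(i,j)$, $a^z=a_1^ia_2^j$ for $a=(a_1,a_2)$, and $\N=\{0,1,\dots\}$. The unit vectors are $e_1,e_2$, and the coordinates of a walk $Z$ are $Z^{(1)},Z^{(2)}$. The letters $c,C$ denote positive constants.

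\subsection{The kernel curve}\label{sub:kernel}

Put $P(x,y)=\sum p_{k,l}x^{-k}y^{-l}$ and $\Phi=xyP$, so that $K=\Phi-xy$. By \ref{H2}, $\Phi$ is a polynomial with non-negative coefficients. By \ref{H1}, the function $P(\ee^u,\ee^v)$ is strictly convex on $\mathbb R^2$ and tends to infinity at infinity. So $P$ has a unique critical point $a_*$ in $(0,\infty)^2$, where it reaches its minimum $t\le1$.

Replace $p_s$ by $p_sa_*^{-s}$. This multiplies the harmonic functions of $S$ by $a_*^z$, and those of $S^*$ by $a_*^{-z}$. \emph{From now on we therefore assume}
\begin{equation}\label{eq:norm}
\sum_sp_s=t\le1,\qquad\sum_ss\,p_s=0,
\end{equation}
and the walks die at each step with probability $1-t$. The original drift is zero if and only if $t=1$, in which case nothing has been changed. By \eqref{eq:norm}, $\Phi=\Phi_x=\Phi_y=t$ at $(1,1)$.

When $t=1$, let $(\sigma_{kl})$ be the covariance matrix of a jump, and set
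\[
\theta=\arccos\frac{-\sigma_{12}}{\sqrt{\sigma_{11}\sigma_{22}}}\in(0,\pi),\qquad\alpha=\frac\pi{2\pi-\theta}\in\Big(\frac12,1\Big).
\]
In the coordinates $u=\log x$ and $v=\log y$, the expansion of $P-1$ starts with $\frac12(\sigma_{11}u^2+2\sigma_{12}uv+\sigma_{22}v^2)$. The curve $K=0$ thus has a node at $(1,1)$, with two conjugate branches
\begin{equation}\label{eq:node}
v=\sqrt{\sigma_{11}/\sigma_{22}}\;\ee^{\pm\ii\theta}u+O(u^2).
\end{equation}
Let $\mathbb T$ be the unit circle, with the point $1$ removed if $t=1$.

\begin{lem}\label{lem:roots}
For $x\in\mathbb T$, the polynomial $K(x,\cdot)$ has exactly one zero $Y(x)$ in the closed unit disc. This zero is simple and $|Y(x)|<1$. Define $X(y)$ symmetrically. The curve $K=0$ meets the boundary of the unit bidisc exactly in
\[
\Gamma_1=\{(x,Y(x)):x\in\mathbb T\},\qquad\Gamma_2=\{(X(y),y):y\in\mathbb T\},
\]
and, if $t=1$, in the point $(1,1)$.
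\end{lem}

\begin{proof}
For $|x|=|y|=1$, \ref{H1} gives $\Re(1-P)>0$ unless $t=x=y=1$. Hence, for $x\in\mathbb T$, the function $K=-xy(1-P)$ winds once around $0$ when $y$ describes the unit circle. This gives $Y(x)$.

If $t=1$ and $x\in\mathbb T$ is near $1$, then $\Re v<0$ on one of the branches \eqref{eq:node}, so $Y(x)$ is near $1$. A zero of $K(1,\cdot)$ in the open disc would produce a second zero for such $x$, so there is none.
\end{proof}

We orient $\Gamma_1$ counterclockwise in $x$, and $\Gamma_2$ counterclockwise in $y$. Let
\[
\Omega=\{(x,y)\in\mathbb C^2:K(x,y)=0,\ |x|<1,\ |y|<1\}.
\]

\begin{lem}\label{lem:omega}
The differential $dK$ does not vanish on $\Omega$. If $t<1$, then $\Omega$ is an annulus bounded by $\Gamma_1$ and $\Gamma_2$. If $t=1$, the closure of $\Omega$, with the two branches of the node separated, is a closed disc. Its boundary consists of $\Gamma_1$, $\Gamma_2$ and the two points above $(1,1)$.
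\end{lem}

\begin{proof}
First, the curve has no singular point in $[0,1)^2$. Such a point with $xy>0$ would be a critical point of $P$ other than $(1,1)$. If, say, $x=0$, then $\Phi(0,y)=0$, which forces $y=0$ because some jump has $k=1$. A singularity at the origin means $p_{1,1}=p_{1,0}=p_{0,1}=0$. Then $k+l\le0$ for all jumps, contradicting \ref{H1}.

Let $t<1$. The critical points of $K$ are the fixed points of the map $(x,y)\mapsto(\Phi_y,\Phi_x)$, which sends the unit bidisc into the closed bidisc of radius $t$. By the Earle--Hamilton theorem, this map has a unique fixed point in the unit bidisc, and that point is the limit of the iterates of $(0,0)$. It therefore lies in $[0,1)^2$, and so not on $\Omega$.

The vector field $(K_y,-K_x)$ is tangent to the compact bordered surface $\overline\Omega$ and has no zero there. It is transverse to $\Gamma_1$, since $\Re(K_y/x)=\Re(\Phi_y/x)-1<0$, and likewise to $\Gamma_2$. By the Poincar\'e--Hopf theorem, each component of $\overline\Omega$ has Euler characteristic $0$. Each has a boundary, by the maximum principle, and is therefore an annulus. As there are only two boundary circles, there is only one component.

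Let $t=1$, and put $K^r=r\Phi-xy$ for $r<1$. Suppose that $dK$ vanishes at $q\in\Omega$. If $q$ were not an isolated critical point, it would lie on an irreducible algebraic curve of critical points, along which $K=0$. That curve, with $(1,1)$ removed, is connected and unbounded. It would thus meet $\Gamma_1\cup\Gamma_2$, where $dK\ne0$. So $q$ is isolated, and is consequently a limit of critical points of $K^r$ as $r\uparrow1$. Hence $q\in[0,1)^2$, which we have excluded.

On each branch \eqref{eq:node}, $\Omega$ is a curvilinear sector of opening $\pi-\theta$, with one side in $\Gamma_1$ and one in $\Gamma_2$. The closure of $\Omega$ is thus a compact surface with a single boundary circle, and it is connected by the maximum principle. By the implicit function theorem, any compact subsurface of $\Omega$ embeds in the annulus associated with $K^r$, for $r$ near $1$. So the genus is $0$.
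\end{proof}

\subsection{A functional equation for the generating function}

In this paragraph the walk is $S$ or $S^*$. Let $\tau\ge0$ be its hitting time of $\cN$, with $\tau=\infty$ if it dies first. Let $Q$ be its transition kernel restricted to $\cC$, and $G=\sum_nQ^n$. We extend $G(\cdot,z)$ by $0$ on $\cN$. A path between two points of the half-plane $\{j\ge1\}$ stays in that half-plane if we perform its upward jumps first. The same applies to $\{i\ge1\}$. Hence $Q$ is irreducible, and for every $b\in\N^2$ there is $C_b$ such that
\begin{equation}\label{eq:harnack}
C_b^{-1}g(z)\le g(z+b)\le C_b\,g(z)\qquad(z\in\cC)
\end{equation}
whenever $g\ge0$ and $Qg\le g$.

A non-zero harmonic function is \emph{minimal} if every harmonic function below it is proportional to it. Since $Q$ is irreducible, transient and of finite range on an infinite set, Martin's theory \cite[Ch.~7]{Wo} gives the following facts.
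\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} Non-zero harmonic functions exist. Each one is an integral of minimal ones against a positive measure.
\item\label{M2} Let $f$ be minimal, and let $(U_n)$ be the transient chain with kernel $Q(z,z')f(z')/f(z)$. Then $G(z,U_n)/G(z_0,U_n)\to f(z)/f(z_0)$ almost surely, for all $z,z_0\in\cC$.
\end{enumerate}

In the rest of this subsection, $Q$ and $G$ refer to $S$. For a function $g$ vanishing on $\cN$, set
\[
\mu_g(\zeta)=\sum_sp_sg(\zeta+s)\quad(\zeta\in\cN),\qquad\widehat\mu_g(x,y)=\sum_{\zeta\in\cN}\mu_g(\zeta)(x,y)^\zeta .
\]
By \ref{H2}, $\mu_g$ is supported on the union $\partial\cN$ of the two non-positive half-axes, and $S^*$ can enter $\cN$ only through $\partial\cN$. Properties \ref{P1} and \ref{P2} give the functional equation
\[
K(x,y)H(x,y)=\widehat\mu_f(x,y).
\]
For $z\in\cC\cup\partial\cN$ we define the power series in $1/x$ and $1/y$
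\[
\Pi_z(x,y)=\E_z\big[(x,y)^{S^*_\tau};\ \tau<\infty\big].
\]
Reversing paths gives
\begin{equation}\label{eq:reverse}
\widehat\mu_{G(\cdot,z)}=\Pi_z\qquad(z\in\cC).
\end{equation}

\begin{rem}\label{rem:sharp}
If a walk has a jump with $k\ge2$ or $l\ge2$, and $f>0$ on $\cC$, then $\mu_f(-1,-1)>0$. In that case $KH$ is not of the form $A(x)+B(y)$.
\end{rem}

The next lemma extends to $\cC$ the harmonic functions of a half-plane.

\begin{lem}\label{lem:extend}
Let $h\ge0$ vanish for $j\le0$ and satisfy the mean value property of $S$ for $j\ge1$. Assume that $\sum_sp_sh((k,0)+s)=\beta\xi^{-k}$ for all $k\in\Z$, with $\beta,\xi>0$. Then $Q^nh$ increases to
\[
h^\sharp=h+\beta\sum_{k\ge1}\xi^{-k}G(\cdot,(k,0)),\qquad\text{and}\qquad\widehat\mu_{h^\sharp}=\beta\sum_{k\in\Z}\xi^{-k}\Pi_{(k,0)}.
\]
The function $h^\sharp$ is finite, and then harmonic, if and only if the constant term of $\widehat\mu_{h^\sharp}$ is finite.
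\end{lem}

\begin{proof}
By \ref{H2}, $Qh-h$ equals $\beta\xi^{-k}$ at $(k,0)$ for $k\ge1$, and vanishes elsewhere in $\cC$. This gives the first formula. The second follows from \eqref{eq:reverse}, since $\Pi_{(k,0)}=x^k$ for $k\le0$. Finally $Qh^\sharp=h^\sharp$, so $h^\sharp$ is finite either everywhere or nowhere in $\cC$. The constant term $\sum_sp_sh^\sharp(s)$ involves at least one point of $\cC$.
\end{proof}

\subsection{A functional equation for minimal functions}

Let $Z$ be $S$ or $S^*$, with jump weights $q_s$. The next proof adapts the Choquet--Deny argument of \cite{Ig1}.

\begin{lem}\label{lem:translate}
Let $f$ be a minimal harmonic function of $Z$. There is $a\in(0,\infty)^2$ with $\sum_sq_sa^s=1$ such that $g(z)=a^{-z}f(z)$ satisfies
\begin{equation}\label{eq:translate}
g(z+b)=g(z)+\widetilde\E_z[g(Z_\tau+b);\ \tau<\infty]\qquad(z\in\Z^2,\ b\in\N^2),
\end{equation}
where under $\widetilde\PP$ the jump probabilities are $q_sa^s$. In particular, for $r=1,2$,
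\begin{equation}\label{eq:incr}
0\le g(z+e_r)-g(z)\le g(e_r)\,\widetilde\PP_z(\tau<\infty,\ Z^{(r)}_\tau=0).
\end{equation}
If $t=1$, then $a=(1,1)$ and $g=f$.
\end{lem}

\begin{proof}
The function $f_b=f(\cdot+b)$ has the mean value property on $\cC$, so
\[
f_b(z)=Q^nf_b(z)+\E_z[f_b(Z_\tau);\ \tau\le n]\qquad(z\in\cC).
\]
Thus $Q^nf_b$ decreases to a harmonic function. By \eqref{eq:harnack} and minimality, the limit is $\gamma_bf$ with $\gamma_b>0$.

On $\cC$, the remainder $\rho=f_b-\gamma_bf$ satisfies $\rho\ge0$, $Q\rho\le\rho$ and $Q^n\rho\to0$. We have $f_{b+b'}=\gamma_bf_{b'}+\rho(\cdot+b')$, and $\rho(\cdot+b')\le C_{b'}\rho$ by \eqref{eq:harnack}. Hence $\gamma_{b+b'}=\gamma_b\gamma_{b'}$, that is, $\gamma_b=a^b$. If both coordinates of $b$ are large, then $f_b=\sum_sq_sf_{b+s}$ on $\cC$ with all $b+s\in\N^2$. This gives $\sum_sq_sa^s=1$, which forces $a=(1,1)$ when $t=1$.

Letting $n\to\infty$ and changing measure proves \eqref{eq:translate} on $\cC$; on $\cN$ it is trivial. So $g$ is non-decreasing in both coordinates. For $\zeta\in\cN$, the value $g(\zeta+e_r)$ is at most $g(e_r)$, and it vanishes unless $\zeta_r=0$. This is \eqref{eq:incr}.
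\end{proof}

\begin{lem}\label{lem:minimal}
Assume $t<1$, and let $m=(m_1,m_2)$ be the drift under $\widetilde\PP$ in Lemma~\ref{lem:translate}. Up to exchanging the coordinates, either $m_2>0$ or $m_2=0>m_1$. In both cases
\begin{equation}\label{eq:psi}
g(z)=\lim_{n\to\infty}\widetilde\E_z[\psi(Z^{(2)}_n);\ \tau>n],
\end{equation}
for some $\psi\ge0$ which vanishes for $j\le0$ and has the mean value property of $Z^{(2)}$ under $\widetilde\PP$ for $j\ge1$. If $m_2>0$, then $g(z)=c\,\widetilde\PP_z(\tau=\infty)$.
\end{lem}

\begin{proof}
We have $m\ne0$, because $a\ne(1,1)$. So we may assume that $m_2>0$, or that $m_1<0$ and $m_2\le0$.

Let $m_2>0$. By \eqref{eq:incr}, $g(z+e_2)-g(z)\le C\ee^{-\varepsilon j}$ for some $\varepsilon>0$. So $g(i,j)$ increases to a limit $g_\infty(i)$ as $j\to\infty$, uniformly in $i$. This limit is harmonic on $\Z$ for $Z^{(1)}$. Its increments are bounded and harmonic, hence constant by the Choquet--Deny theorem. Being non-negative, $g_\infty$ is a constant $c$. Letting $n\to\infty$ in $g(z)=\widetilde\E_z[g(Z_n);\tau>n]$ gives $g(z)=c\,\widetilde\PP_z(\tau=\infty)$. Then \eqref{eq:psi} holds with $\psi(j)=c\,\widetilde\PP_j(Z^{(2)}_n\ge1\text{ for all }n\ge0)$, which tends to $c$ as $j\to\infty$.

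Let $m_1<0$ and $m_2\le0$. Choose $\varepsilon>0$ with $\widetilde\E_0\exp(\varepsilon Z_1^{(1)})<1$. By \eqref{eq:incr}, $g(z+e_1)-g(z)\le C\ee^{\varepsilon i}$. So $\psi(j)=\lim_{i\to-\infty}g(i,j)$ satisfies $0\le g(i,j)-\psi(j)\le C\ee^{\varepsilon i}$, and it inherits from $g$ the stated properties. Since $\widetilde\E_z\exp(\varepsilon Z_n^{(1)})\to0$, we obtain \eqref{eq:psi}. Finally $\psi(j)\le C\max(j,0)$, so $m_2<0$ would give $g=0$.
\end{proof}

\section{Expression for the harmonic functions}\label{sec:3}

\subsection{The conformal map}

Let $D_1=\{|x|>1\}\cup\{\infty\}\cup\mathbb T$, and let $D_2$ be a copy of it with coordinate $y$. Let $\cS$ be obtained from $\Omega\cup\Gamma_1\cup\Gamma_2$, $D_1$ and $D_2$ by identifying
\[
(x,Y(x))\in\Gamma_1\ \text{ with }\ x\in D_1,\qquad(X(y),y)\in\Gamma_2\ \text{ with }\ y\in D_2 .
\]
Near $\Gamma_1$, the function $x$ is a local coordinate on the kernel curve, in which $\Omega$ is $\{|x|<1\}$. We use it as a chart across $\Gamma_1$, and we use $y$ across $\Gamma_2$. This makes $\cS$ a Riemann surface, on which complex conjugation acts. For a function $w$ on $\cS$, we denote by $w_1(x)$ and $w_2(y)$ its restrictions to $D_1$ and $D_2$.

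\begin{lem}\label{lem:w}
If $t<1$, there is a unique conformal bijection $w:\cS\to\mathbb C\cup\{\infty\}$ with $w_1(x)\sim x$ at infinity and $w_2(\infty)=0$. If $t=1$, there is a unique conformal bijection $w:\cS\to\mathbb C$ with $w_1(\infty)=1$ and $w_2(\infty)=0$. In both cases $w$ commutes with conjugation.

If $t=1$, there are $c_1,c_2,\varepsilon>0$ such that $w_1$ continues to the points near $1$ with $|\arg(x-1)|<\pi/2+\varepsilon$, and as $x\to1$ in this sector,
\begin{equation}\label{eq:asym}
w_1(x)\sim c_1(x-1)^{-\alpha},\qquad w_1'(x)\sim-\alpha c_1(x-1)^{-\alpha-1}.
\end{equation}
The same holds for $-w_2$, with the constant $c_2$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:omega}, $\cS$ is homeomorphic to a sphere if $t<1$, and to a plane if $t=1$. In the first case we apply the uniformization theorem.

In the second case, follow the branch of \eqref{eq:node} with the sign $+$. As $\arg u$ increases from $0$, we cross a sector of $D_1$ of opening $\pi/2$, then a sector of $\Omega$ of opening $\pi-\theta$, then a sector of $D_2$ of opening $\pi/2$. Since $u\mapsto v$ is locally biholomorphic, $u$ maps their union $\Sigma$ conformally onto a curvilinear sector of opening $2\pi-\theta=\pi/\alpha$ with analytic sides. These sides correspond to real $x>1$ and to real $y>1$, so conjugation fixes them pointwise. Together, $\Sigma$ and its conjugate form a neighbourhood of the end of $\cS$.

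Map $\Sigma$ conformally onto a half-disc, with its vertex sent to $0$ and its sides to the real diameter. By reflection, this map extends to a conformal map $\chi$ from a neighbourhood of the end onto a punctured disc. Adding the point $\chi=0$ turns $\cS$ into a sphere. So $w$ exists, and it has a simple pole in $\chi$.

At a corner of opening $\pi/\alpha\le2\pi$ with smooth sides, $u/\chi^{1/\alpha}$ and $\chi^{1-1/\alpha}du/d\chi$ have finite non-zero limits \cite[Thm~3.9]{Po}. This gives \eqref{eq:asym} and its analogue for $w_2$, up to the signs of the constants. The normalizations determine $w$, so $w$ commutes with conjugation. The images of $(1,\infty]$ under $w_1$ and $w_2$ are then disjoint real half-lines ending at $1$ and $0$. They must be $[1,\infty)$ and $(-\infty,0]$, which gives the signs.
\end{proof}

\subsection{The Dirichlet problem}

We denote the running point of the kernel curve by $(\xi,\eta)$. For $z=(i,j)\in\cC\cup\partial\cN$, let $\Gamma(z)$ be $\Gamma_1$ if $j\ge0$, and $\Gamma_2$ with the opposite orientation if $j<0$. In the latter case $i\ge0$. Thus $|\xi^i\eta^j|\le1$ on $\Gamma(z)$.

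\begin{prop}\label{prop:poisson}
For $z\in\cC\cup\partial\cN$ and $1<|x|,|y|<\infty$,
\begin{equation}\label{eq:poisson}
\Pi_z(x,y)=\frac1{2\pi\ii}\int_{\Gamma(z)}\xi^i\eta^j\Big(\frac{dw}{w-w_2(y)}-\frac{dw}{w-w_1(x)}\Big).
\end{equation}
Consequently, for $1<|\xi|<|x|$,
\begin{equation}\label{eq:laurent}
\sum_{k\in\Z}\Pi_{(k,0)}(x,y)\,\xi^{-k}=\xi w_1'(\xi)\Big(\frac1{w_1(x)-w_1(\xi)}-\frac1{w_2(y)-w_1(\xi)}\Big).
\end{equation}
\end{prop}

For small steps and $t<1$, the integral formulas of \cite{EP} give the same information in another form.

\begin{proof}
Let $\varpi$ be the form in brackets in \eqref{eq:poisson}. Its only poles on $\cS$ are simple ones at $y\in D_2$ and $x\in D_1$, with residues $1$ and $-1$. If $t=1$, it is $O(|u|^{\alpha-1})\,|du|$ near the end of $\cS$. So the integrals converge absolutely, and small arcs around the end contribute nothing in the contour deformations below.

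Call $F(z)$ the right-hand side of \eqref{eq:poisson}. It is bounded in $z$. For $i,j\ge0$, the form $\xi^i\eta^j\varpi$ is holomorphic on $\Omega$, whose oriented boundary is $\Gamma_1+\Gamma_2$. Hence $F(z)$ can be computed on $\Gamma_1$ whenever $j\ge0$, and on $-\Gamma_2$ whenever $i\ge0$.

If $j\ge1$, then $j-l\ge0$ for every jump $(k,l)$, and on $\Gamma_1$
\[
\sum_{k,l}p_{k,l}\,\xi^{i-k}\eta^{j-l}=\xi^{i-1}\eta^{j-1}\Phi(\xi,\eta)=\xi^i\eta^j .
\]
The same holds on $\Gamma_2$ if $i\ge1$. Thus $F$ has the mean value property of $S^*$ throughout $\cC$. For $i\le0$, the residue theorem in $D_1$ gives $F(i,0)=x^i$. For $j\le0$, the residue theorem in $D_2$ gives $F(0,j)=y^j$.

Almost surely $S^*$ dies or reaches $\partial\cN$; for $t=1$ this is the recurrence of centered planar walks. Optional stopping gives $F(z)=\Pi_z(x,y)$. Finally, for $z=(k,0)$ we can move the contour to a circle $|\xi|=r$ in $D_1$ with $1<r<|x|$. Then \eqref{eq:poisson} is Cauchy's formula for the coefficients in \eqref{eq:laurent}.
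\end{proof}

\subsection{Solution for zero drift}

\begin{thm}\label{thm:zero}
Assume \ref{H1}, \ref{H2} and $t=1$. The harmonic functions of $S$ are the non-negative multiples of
\begin{equation}\label{eq:double}
f(i,j)=\frac1{(2\pi\ii)^2}\iint_{|x|=|y|=1}\frac{w_1(x)-w_2(y)}{K(x,y)}\,(x^{-i}y^{-j}-1)\,dx\,dy .
\end{equation}
This function is positive on $\cC$, and its generating function satisfies
\[
K(x,y)H(x,y)=w_1(x)-w_2(y),
\]
where the right-hand side is expanded in $1/x$ and $1/y$.
\end{thm}

\begin{thm}\label{thm:zerorev}
Under the same hypotheses, the harmonic functions of $S^*$ are the non-negative multiples of the function which vanishes on $\cN$ and is given on $\cC$ by
\begin{equation}\label{eq:V}
V(z)=\frac1{2\pi\ii}\int_{\Gamma(z)}(1-\xi^i\eta^j)\,dw .
\end{equation}
It is positive on $\cC$, and
\begin{equation}\label{eq:axes}
\sum_{i\ge1}V(i,0)x^{-i}=-xw_1'(x),\qquad\sum_{j\ge1}V(0,j)y^{-j}=yw_2'(y).
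\end{equation}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
\emph{Step 1: the entrance law from far away.} Fix $|x|,|y|>1$. The series $\sum_{k\ge1}\Pi_{(k,0)}\xi^{-k}$ converges for $|\xi|>1$. Its sum is the right-hand side of \eqref{eq:laurent} minus $x/(x-\xi)$. It therefore continues across $\mathbb T$ and to the sector of Lemma~\ref{lem:w}. As $\xi\to1$ in this sector, it is equivalent to
\[
\frac\alpha{c_1}\big(w_1(x)-w_2(y)\big)(\xi-1)^{\alpha-1}.
\]
The transfer theorem \cite[Cor.~VI.1]{FlSe} gives, with $c>0$ independent of $x$ and $y$,
\begin{equation}\label{eq:far}
k^\alpha\,\Pi_{(k,0)}(x,y)\longrightarrow c\,\big(w_1(x)-w_2(y)\big)\qquad(k\to+\infty).
\end{equation}
These series in $1/x$ and $1/y$ have non-negative coefficients, so they are locally uniformly bounded, and \eqref{eq:far} also holds coefficientwise. In particular, the constant term of $\Pi_{(k,0)}$ is equivalent to $ck^{-\alpha}$, which is not summable.

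\emph{Step 2: minimal functions.} Let $f$ be minimal, and let $(U_n)$ be as in \ref{M2}. Let $\tau'$ be the exit time of $S$ from $\{j\ge1\}$, and put
\[
h(z)=\lim_{n\to\infty}\E_z[f(S_n);\ \tau'>n]\le f(z).
\]
Then $h/f$ is the probability that $U$ never leaves this half-plane. The increments of $f$ are bounded by \eqref{eq:incr}, and $\tau'<\infty$ almost surely. So $h$ depends only on $j$. If $h\ne0$, then $h>0$ in the half-plane, and Lemma~\ref{lem:extend} applies with $\xi=1$. By Step~1, $h^\sharp$ is infinite, whereas $h^\sharp\le f$. So $h=0$.

Hence $U$ visits $\{j\le0\}$ infinitely often. By symmetry it also visits $\{i\le0\}$, where $j\ge1$, infinitely often. Its upward jumps are at most $1$ and it is transient. It therefore visits points $(k,0)$ with $k\to+\infty$. Now \ref{M2}, \eqref{eq:reverse} and \eqref{eq:far} show that $\widehat\mu_f$ is a positive multiple of $w_1(x)-w_2(y)$. We normalize $f$ so that the two are equal.

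\emph{Step 3: inversion.} Let $F$ be the right-hand side of \eqref{eq:double}. Write $(x,y)=(\ee^{\ii\phi_1},\ee^{\ii\phi_2})$ with $\phi\in[-\pi,\pi]^2$. Since $|K|\ge c|\phi|^2$, the integrand is at most
\[
C\min(1,|z||\phi|)\,|\phi|^{-2}\big(|\phi_1|^{-\alpha}+|\phi_2|^{-\alpha}\big).
\]
So the integral converges, and $F(z)=O(|z|^\alpha)$. The same bound with $|z|=1$ shows that $F$ has bounded increments. Moreover, $\sum_sp_sF(z+s)-F(z)$ is the Fourier coefficient of index $z$ of $w_1(x)-w_2(y)$. By \eqref{eq:asym} and dominated convergence, this is $\mu_f(z)$ for $z\in\cN$, and $0$ for $z\in\cC$.

Thus $f-F$ is harmonic on all of $\Z^2$, has bounded increments and vanishes at the origin. Since bounded harmonic functions on $\Z^2$ are constant, it is linear. It is $O(|z|^\alpha)$ on $\cN$, so it is zero. All minimal functions are therefore proportional to $F$, and \ref{M1} concludes the proof.
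\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zerorev}]
\emph{Step 1: the mean value property.} The form $(1-\xi^i\eta^j)\,dw$ is $O(|u|^{-\alpha})\,|du|$ near the end of $\cS$, and $\alpha<1$. We may therefore argue as in Proposition~\ref{prop:poisson}. The integral \eqref{eq:V} has the mean value property on $\cC$. Taking residues at infinity in $D_1$ and $D_2$ shows that it vanishes on $\partial\cN$ and satisfies \eqref{eq:axes}. In particular $V\ne0$.

\emph{Step 2: positivity.} Write $Z=S^*$. Since $\Pi_{(0,0)}=1$,
\[
1-\Pi_z(x,y)=\frac1{2\pi\ii}\int_{\Gamma(z)}(1-\xi^i\eta^j)\Big(\frac1{w-w_2(y)}+\frac1{w_1(x)-w}\Big)dw .
\]
By Lemma~\ref{lem:w}, the curves $w(\Gamma_1)$ and $w(\Gamma_2)$ go to infinity in non-real directions. So $r/(r-w)$ is bounded on them, uniformly for real $r$ of large modulus. We let $y\downarrow1$ and then $x\downarrow1$, and we also take the limits in the other order. Dominated convergence gives
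\[
V(z)=\lim_{x\downarrow1}w_1(x)\big(1-\Pi_z(x,1)\big)=\lim_{y\downarrow1}|w_2(y)|\big(1-\Pi_z(1,y)\big).
\]
So $V\ge0$, and $V>0$ on $\cC$ by irreducibility. By \eqref{eq:asym} and Karamata's Tauberian theorem for monotone sequences \cite[XIII.5]{Fe}, there are constants $c'_1,c'_2>0$, independent of $z$, such that
\begin{equation}\label{eq:tails}
\PP_z(Z^{(r)}_\tau<-k)\sim c'_r\,V(z)\,k^{-\alpha}\qquad(k\to\infty,\ z\in\cC,\ r=1,2).
\end{equation}

\emph{Step 3: uniqueness.} Let $f$ be minimal, and put $f_n(z)=f(z+(n,n))-f(n,n)$. By \eqref{eq:incr}, a subsequence of $(f_n)$ converges pointwise. Its limit $\ell$ is harmonic on $\Z^2$, vanishes at the origin and has bounded non-negative increments. So $\ell$ is a linear form with non-negative coefficients. Since $\tau<\infty$ almost surely, \eqref{eq:translate} reads
\[
f(z)=f_n(z)+\E_z[-f_n(Z_\tau)],
\]
where $-f_n\ge0$ on $\cN$. By Fatou's lemma, $\E_z[-\ell(Z_\tau)]<\infty$. By \eqref{eq:tails}, neither coordinate of $Z_\tau$ is integrable, so $\ell=0$. Along the subsequence, we obtain
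\[
f(z)=\lim_n\sum_{r=1,2}\ \sum_{k\ge0}\big(f_n(-ke_r)-f_n(-(k+1)e_r)\big)\,\PP_z(Z^{(r)}_\tau<-k).
\]
The coefficients in brackets are non-negative, and they tend to $0$ for each fixed $k$. Any finite set of values of $k$ can thus be discarded, and \eqref{eq:tails} gives $f(z)/V(z)=f(z')/V(z')$ for all $z,z'\in\cC$. We conclude by \ref{M1}.
\end{proof}

\subsection{Solution for non-zero drift}

Let $t<1$ and $\cO=\{(\xi,\eta)\in(0,\infty)^2:P(\xi,\eta)=1\}$. In logarithmic coordinates, $\cO$ is a smooth strictly convex curve around the origin. Let $[x_-,x_+]$ and $[y_-,y_+]$ be its two projections. For $\xi\in[x_-,x_+]$, let $Y(\xi)$ be the smallest $\eta$ with $(\xi,\eta)\in\cO$, and define $X(\eta)$ symmetrically. At the point $1$, this agrees with Lemma~\ref{lem:roots}.

Let $\cA$ be the arc of $\cO$ on which $P_x\le0$ or $P_y\le0$. It runs counterclockwise from the top of $\cO$ to its rightmost point, in three pieces:
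\begin{itemize}
\item the points $(X(\eta),\eta)$ with $y_+\ge\eta\ge1$, which we send to $\eta\in D_2$;
\item the set $\cO\cap\Omega$, which already lies in $\cS$;
\item the points $(\xi,Y(\xi))$ with $1\le\xi\le x_+$, which we send to $\xi\in D_1$.
\end{itemize}
This embeds $\cA$ in $\cS$. By our choice of charts, the embedding extends to a local biholomorphism from the kernel curve to $\cS$ near each interior point of $\cA$.

Prolonging the image along the real axis of both discs gives a simple path from $\infty\in D_2$ to $\infty\in D_1$. On this path $w$ is real, so it increases from $0$ to $+\infty$. Hence $w$ maps $\cA$ bijectively onto
\[
I=[w_2(y_+),w_1(x_+)]\subset(0,\infty).
\]
Moreover, $w_1(\xi)=w(\xi,Y(\xi))$ continues $w_1$ analytically along $(x_-,1]$, and $w_1'>0$ on $(x_-,\infty)$. Likewise $w_2'<0$ on $(y_-,\infty)$.

\begin{thm}\label{thm:drift}
Assume \ref{H1}, \ref{H2} and $t<1$. For every harmonic function $f$ of $S$, there is a unique finite positive measure $\nu$ on $I$ such that
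\[
K(x,y)H(x,y)=\int_I\Big(\frac1{w_1(x)-\lambda}-\frac1{w_2(y)-\lambda}\Big)\nu(d\lambda)\qquad(x>x_+,\ y>y_+).
\]
Every finite positive measure on $I$ arises from exactly one harmonic function.
\end{thm}

The extremal functions are thus indexed by the position of a pole, as they are for small steps in the quadrant \cite{LeRa}. In the next statement, $\Pi_z$ is the power series given by \eqref{eq:poisson}. It is evaluated and differentiated term by term.

\begin{thm}\label{thm:driftrev}
Under the same hypotheses, let $V_z(x,y)=x^iy^j-\Pi_z(x,y)$ for $z\in\cC$. The following functions of $z$, extended by $0$ on $\cN$, are harmonic for $S^*$ and positive on $\cC$:
\begin{itemize}
\item $V_z(a)$, for $a\in\cO$ with $P_x(a)>0$ or $P_y(a)>0$;
\item $\partial_yV_z(x_-,Y(x_-))$ and $\partial_xV_z(X(y_-),y_-)$.
\end{itemize}
Every harmonic function of $S^*$ is an integral of these against a positive measure.
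\end{thm}

The functions of the first family appear, as expectations, in \cite{Du,Ig2}. Here \eqref{eq:poisson} computes them.

\begin{proof}[Proof of Theorem~\ref{thm:drift}]
\emph{Step 1: one function for each $\lambda$.} Let $\xi\in(x_-,x_+]$, $\eta=Y(\xi)$ and $a=(1/\xi,1/\eta)$. The walk with jump probabilities $p_sa^s$ has drift $m=-(\xi P_x,\eta P_y)$. These points $(\xi,\eta)$ are exactly the points of $\cO$ with $m_2>0$ or $m_2=0>m_1$.

Consider the functions $\psi$ which vanish for $j\le0$ and have the mean value property of the second coordinate for $j\ge1$. Upward jumps are at most $1$, so they form a one-dimensional space, parametrized by $\psi(1)$. By optional stopping,
\[
\psi(1)=\psi(j)\,\widetilde\PP_1\big(S^{(2)}\text{ reaches }j\text{ before }-\N\big).
\]
So $\psi(1)>0$ implies $\psi(j)>0$ for all $j\ge1$. If $m_2>0$, then $\psi$ also has a finite positive limit. Put $h(z)=a^z\psi(j)$, normalized so that $\beta=1$ in Lemma~\ref{lem:extend}.

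Fix $x>x_+$ and $y>y_+$, so that $w_1(x),w_2(y)\notin I$. The right-hand side of \eqref{eq:laurent} is then analytic in $\xi$ along $(x_-,x)$. The coefficients on the left are non-negative. By Pringsheim's theorem, applied to the terms with $k\ge1$, the series converges and \eqref{eq:laurent} holds on this whole interval. By Lemma~\ref{lem:extend}, $h^\sharp$ is finite and harmonic. With $\lambda=w_1(\xi)$, the function $f_\lambda=h^\sharp/(\xi w_1'(\xi))$ satisfies
\begin{equation}\label{eq:flambda}
\widehat\mu_{f_\lambda}(x,y)=\frac1{w_1(x)-\lambda}-\frac1{w_2(y)-\lambda}.
\end{equation}

The symmetric construction uses the points $(X(\eta),\eta)$ with $\eta\in(y_-,y_+]$, and the factor $-\eta w_2'(\eta)$. It gives \eqref{eq:flambda} with $\lambda=w_2(\eta)$. Together, the two constructions cover $\cA$, and hence $I$. Both apply exactly when $m_1,m_2>0$. Each then yields a multiple of $a^z\widetilde\PP_z(\tau=\infty)$, and the two multiples agree by \eqref{eq:flambda}. So $f_\lambda$ is well defined for $\lambda\in I$, and it depends measurably on $\lambda$.

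\emph{Step 2: the bijection.} Formula \eqref{eq:psi} says that every minimal function is a multiple of $\lim_nQ^nh$, for one of the functions $h$ above or its symmetric version. It is thus a multiple of some $f_\lambda$. By \ref{M1}, every harmonic function has the form $f=\int_If_\lambda\,\nu(d\lambda)$ with $\nu\ge0$.

The constant term of \eqref{eq:flambda} is $1/\lambda$, which is bounded above and below on $I$. As in Lemma~\ref{lem:extend}, such an integral is therefore finite if and only if $\nu$ is finite. Integrating \eqref{eq:flambda} gives the formula for $KH$. Subtracting its value at $x=\infty$, we recover the Stieltjes transform of $\nu$ on $(w_1(x_+),\infty)$. So $KH$ determines $\nu$, which in turn determines $f$.
\end{proof}

\begin{rem}
The values of $f_\lambda$ can be read off from \eqref{eq:flambda}. Let $G_0$ be the Green function of $S$ in the whole plane. For $\lambda$ interior to $I$, the function $g=a^{-z}f_\lambda$ is $c\,\widetilde\PP_z(\tau=\infty)$, so $\widetilde\E_zg(S_n)\to c$. Summing the increments in $n$ gives $ca^z-f_\lambda(z)=\sum_\zeta G_0(z,\zeta)\mu_{f_\lambda}(\zeta)$. As $f_\lambda(0)=0$,
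\[
f_\lambda(z)=\sum_{\zeta\in\partial\cN}\big(a^zG_0(0,\zeta)-G_0(z,\zeta)\big)\mu_{f_\lambda}(\zeta).
\]
The endpoints of $I$ follow by continuity. Indeed, $(f_\lambda)$ is pointwise bounded because $\mu_{f_\lambda}(0)=1/\lambda$, and Theorem~\ref{thm:drift} identifies its limit points.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:driftrev}]
For $Z=S^*$, the point $a$ of Lemma~\ref{lem:translate} lies on $\cO$, and $m=(a_1P_x,a_2P_y)$. If $m_1>0$ or $m_2>0$, then $V_z(a)=a^z\widetilde\PP_z(\tau=\infty)$. This is harmonic and positive.

The case $m_2=0>m_1$ corresponds to $a=(x_-,Y(x_-))$. Here $Z^{(2)}$ is centered, with jumps at least $-1$. The function $\psi$ in the proof of Lemma~\ref{lem:minimal} has bounded increments $\psi(j+1)-\psi(j)$. By optional stopping at $0$, they all equal $\psi(1)$ for $j\ge0$. So $\psi$ is a multiple of $\max(j,0)$.

If $n\le\tau$ and $Z^{(2)}_n<0$, then $Z^{(1)}_n\ge0$, an event of exponentially small probability. So $Z^{(2)}_\tau$ is integrable on $\{\tau<\infty\}$, and the martingale property of $Z^{(2)}$ gives
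\[
\lim_n\widetilde\E_z[\max(Z^{(2)}_n,0);\ \tau>n]=j-\widetilde\E_z[Z^{(2)}_\tau;\ \tau<\infty]=a^{-z}a_2\,\partial_yV_z(a).
\]
This function is finite, non-negative, at least $j$, and harmonic under $\widetilde\PP$. The last case is symmetric. By Lemma~\ref{lem:minimal}, the list contains a multiple of every minimal function, and \ref{M1} applies.
\end{proof}

\subsection{Small steps and examples}

Assume now that all jumps lie in $\{-1,0,1\}^2$. Let $\delta(x)=K_y^2-2K_{yy}K$ be the discriminant of $K$ in $y$, and let $\widetilde\delta(y)$ be its discriminant in $x$. We count four roots for each, some possibly at infinity.

If $t<1$, then on $\Gamma_1$ we have $\delta=(\Phi_y-x)^2$ with $|\Phi_y|\le t$. So $\delta$ has two roots inside the unit circle and two outside. The points $x_\pm$ are among them, and they are simple because $\delta'=-2K_{yy}K_x\ne0$ there.

If $t=1$, then \eqref{eq:node} gives $\delta(x)\sim-\Delta(x-1)^2$ with $\Delta=\sigma_{11}\sigma_{22}-\sigma_{12}^2$, and $\delta$ has no root on $\mathbb T$. For the weights $rp_s$, the roots $x_\pm$ tend to $1$ as $r\uparrow1$. Hence the two remaining roots of $\delta$ satisfy $|x_1|<1<|x_4|\le\infty$, and they are real. Let $M$ be the M\"obius map with
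\[
M(x_1)=-1,\qquad M(1)=\infty,\qquad M(x_4)=1.
\]
Define $y_1$, $y_4$ and $\widetilde M$ from $\widetilde\delta$ in the same way. The function $T_\alpha=\cos(\alpha\arccos)$ is holomorphic outside $(-\infty,-1]=M([x_1,1))$.

\begin{thm}\label{thm:small}
Assume \ref{H1} and that the steps are small.
\begin{enumerate}[label=(\roman*)]
\item If $t=1$, then $w$ is an increasing real affine function of the map $W$ whose restrictions are
\[
W_1(x)=T_\alpha(M(x)),\qquad W_2(y)=-T_\alpha(\widetilde M(y)).
\]
The positive harmonic function of $S$, suitably normalized, satisfies \eqref{eq:cheb}. On the axes, with the same constant $c>0$ in both formulas,
\[
\sum_{i\ge1}f(i,0)x^i=c\,x\frac d{dx}T_\alpha(-M(x)),\qquad\sum_{j\ge1}f(0,j)y^j=c\,y\frac d{dy}T_\alpha(-\widetilde M(y)).
\]
These two series and $KH$ are D-finite. They are algebraic if and only if $\theta/\pi\in\mathbb Q$.
\item If $t<1$, let $\wp$ be the Weierstrass function with periods $\omega_1=\int_{\Gamma_1}dx/K_y$ and $\omega_2=2\int_{\cA}dx/K_y$. Then $w$ is the M\"obius transform, normalized as in Lemma~\ref{lem:w}, of the map $W$ whose restrictions are
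\[
W_1(x)=\wp\bigg(\int_{x_+}^x\frac{d\xi}{\sqrt{\delta(\xi)}}\bigg),\qquad W_2(y)=\wp\bigg(\frac{\omega_2}2+\int_{y_+}^y\frac{d\eta}{\sqrt{\widetilde\delta(\eta)}}\bigg),
\]
the paths of integration being in $D_1$ and $D_2$.
\end{enumerate}
\end{thm}

\begin{proof}
The form $\omega=dx/K_y=-dy/K_x$ is holomorphic and has no zero on $\Omega$. Its square is
\[
\omega^2=\frac{dx^2}{\delta(x)}=\frac{dy^2}{\widetilde\delta(y)} .
\]
These two expressions extend $\omega^2$ to $D_1$ and $D_2$. We obtain a quadratic differential on $\cS$ with no zeros. Its poles are simple, and they are the roots of $\delta$ in $D_1$ and of $\widetilde\delta$ in $D_2$.

(i) Let $W$ be the affine function of $w$ with $W_1(x_4)=1$ and $W_2(y_4)=-1$. Then $(W^2-1)\,\omega^2/dW^2$ is an entire function of $W$. At the end of $\cS$, we have $\omega^2\sim-du^2/(\Delta u^2)$ and $dW/W\sim-\alpha\,du/u$, by the proof of Lemma~\ref{lem:w}. By Liouville's theorem, the entire function is the constant $-1/(\Delta\alpha^2)$. Comparing poles also gives $dM^2/(M^2-1)=-\Delta\,dx^2/\delta(x)$. Therefore
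\[
\frac{dW_1^2}{W_1^2-1}=\alpha^2\frac{dM^2}{M^2-1}.
\]
Since $W_1=M=1$ at $x_4$, we get $W_1=T_\alpha(M)$ near $x_4$, and then on all of $D_1$. In the same way, $-W_2=T_\alpha(\widetilde M)$. The affine map is real, and it is increasing because $W_1(x)\to+\infty$ as $x\downarrow1$.

Theorem~\ref{thm:zero} now gives \eqref{eq:cheb}. Since the steps are small, we can exchange the roles of $S$ and $S^*$. This keeps $\theta$, and replaces $M(x)$ and $\widetilde M(y)$ by $-M(1/x)$ and $-\widetilde M(1/y)$. The series on the axes then follow from \eqref{eq:axes}. Finally, $T_\alpha$ solves $(1-z^2)T''-zT'+\alpha^2T=0$, and it is algebraic exactly when $\alpha$ is rational. The same is true of its derivative.

(ii) The double cover of $\cS$ branched at the four poles is a torus, on which $\omega$ is a holomorphic form. The curve $\Gamma_1$ lifts to two closed curves. The embedded arc $\cA$ joins the branch points $y_+$ and $x_+$, contains no other one, and crosses $\Gamma_1$ once. Its preimage is thus a closed curve which meets each lift of $\Gamma_1$ once, transversally. So $\omega_1$ and $\omega_2$ generate the period lattice. The map $\int_{x_+}\omega$ identifies the torus with $\mathbb C/(\omega_1\Z+\omega_2\Z)$, and the deck transformation with $z\mapsto-z$. Hence $W=\wp(\int_{x_+}\omega)$ is a conformal bijection from $\cS$ onto the sphere.
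\end{proof}

\paragraph{The simple walk.}
Here $\alpha=2/3$, the roots $x_1,x_4$ are $3\mp2\sqrt2$, and $M(x)=\widetilde M(x)=\frac{x+1}{\sqrt2\,(x-1)}$. We find
\[
T_{2/3}(M(x))=\frac{\sqrt3}2+\frac2{3x}+\frac43\Big(1-\frac{\sqrt3}3\Big)\frac1{x^2}+\cdots
\]
In $KH$, the constant term is $f(0,1)/2$ and the coefficient of $x^{-n}$ is $f(-n,1)/4$. So $f(0,1)$, $f(-1,1)$ and $f(-2,1)$ are proportional to $\frac{3\sqrt3}8$, $\frac12$ and $1-\frac{\sqrt3}3$. This agrees with \cite[Sec.~3.4]{Tr}.

\paragraph{The tandem walk.}
Here $3K=y+x^2+xy^2-3xy$, $\theta=\pi/3$ and $\alpha=3/5$. The discriminants are $9\delta(x)=(x-1)^2(1-4x)$ and $9\widetilde\delta(y)=y(y-1)^2(y-4)$. Therefore, up to a factor,
\[
K(x,y)H(x,y)=T_{3/5}\Big(\frac{2x+1}{2x-2}\Big)+T_{3/5}\Big(\frac{y+2}{2y-2}\Big),
\]
and Theorem~\ref{thm:small} gives \eqref{eq:tandem}.

\begin{rem}
The map $w$ can be algebraic for long jumps too. Suppose that $J_1(x)=J_2(y)$ on $\Omega$ for two non-constant rational functions, as happens whenever all jumps are parallel to the axes. Then $J_1$ and $J_2$ define a meromorphic function on $\cS$, which has a limit (possibly infinite) at the end if $t=1$. It is therefore a rational function $R$ of $w$. The equations $R(w_1)=J_1$ and $R(w_2)=J_2$ show that $w_1$ and $w_2$ are algebraic.
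\end{rem}

\end{document}
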